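\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}[1]{|#1|_{\T}}

\title{\bf A Two-Sided Hardy Inequality\\ up to an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be a complex measure on the circle. If its negative Fourier coefficients vanish, then Hardy's inequality bounds $\sum_{n\ge1}|\hat\mu(n)|/n$ by $\pi\|\mu\|$. A conjecture dating from the work of McGehee, Pigno and Smith says that, for an arbitrary $\mu$, this sum is at most a constant times $\|\mu\|+\sum_{n\ge1}|\hat\mu(-n)|/n$. We prove the inequality with an absolute constant when the weight $1/n$ of the negative coefficients is replaced by $(\log\log n)^{42}/n$. A theorem of Kleme\v s gives the weight $(\log n)^{1+\delta}/n$. We do not remove the iterated logarithm, so the conjecture itself remains open.
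\end{abstract}

\section{Introduction and Terminology}

All measures on $\T=\mathbb{R}/\Z$ are complex Borel measures, and $\|\mu\|$ is the total variation of $\mu$. We put $e(x)=e^{2\pi ix}$ and $\hat\mu(n)=\int e(-nx)\,d\mu(x)$. The distance from $x$ to the nearest integer is $\dt{x}$. The notations $A\lesssim B$ and $A=O(B)$ mean that $|A|\le CB$ for an absolute constant $C$.

A \textit{level} is an integer $j\ge0$. Whenever a level $j$ is under discussion, $N$ stands for $2^j$. The \textit{positive} and \textit{negative means} of $\mu$ at the level $j$ are
\[
P_j=\frac1N\sum_{N\le n<2N}|\hat\mu(n)|,\qquad Q_j=\frac1N\sum_{N\le n<2N}|\hat\mu(-n)|.
\]

Hardy's inequality says that $\sum_{n\ge1}|\hat\mu(n)|/n\le\pi\|\mu\|$ if all $Q_j$ vanish. McGehee, Pigno and Smith \cite{mps} extended it to arbitrary one-sided spectra and deduced Littlewood's conjecture on the $L^1$-norm of exponential sums. Konyagin \cite{kon} proved that conjecture independently, and \cite{als} treats its sharp form. These developments raised the problem of the correct form of Hardy's inequality when negative frequencies are present. The expected answer is posed as a question in \cite[(1.1)]{sab}.

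\vskip 2mm
\noindent\textbf{Conjecture.} There is a constant $C$ such that, for every $\mu$,
\[
\sum_{n\ge1}\frac{|\hat\mu(n)|}{n}\le C\|\mu\|+C\sum_{n\ge1}\frac{|\hat\mu(-n)|}{n}.
\]

Equivalently, $\sum P_j\lesssim\|\mu\|+\sum Q_j$. Kleme\v s \cite{kle} proved this with the arithmetic means replaced by quadratic means on both sides. Sababheh \cite{sab} studied the version on the real line and proved it under additional hypotheses. The quadratic mean on the $j$-th negative block is at most $(\|\mu\|Q_j)^{1/2}$, so the theorem of Kleme\v s gives
\begin{equation}\label{old}
\sum_jP_j\lesssim\|\mu\|+\|\mu\|^{1/2}\sum_jQ_j^{1/2}.
\end{equation}
Hence the conjectured inequality holds, with a constant depending on $\delta>0$, if $|\hat\mu(-n)|$ is multiplied by $(\log 2n)^{1+\delta}$. To our knowledge, no general bound with a substantially smaller weight has been published. Our main results are the following.

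\begin{theorem}\label{thm1}
For every measure $\mu$ on $\T$,
\[
\sum_{j\ge0}P_j\lesssim\|\mu\|+\sum_{j\ge0}Q_j\Big(\log\frac{e\|\mu\|}{Q_j}\Big)^{42},
\]
where the terms with $Q_j=0$ are omitted.
\end{theorem}

\begin{theorem}\label{thm2}
For every measure $\mu$ on $\T$,
\[
\sum_{n\ge1}\frac{|\hat\mu(n)|}{n}\lesssim\|\mu\|+\sum_{n\ge1}\frac{|\hat\mu(-n)|}{n}\big(\log\log(n+15)\big)^{42}.
\]
\end{theorem}

So the exponent $1/2$ of $Q_j$ in \eqref{old} can be raised to any number less than $1$. Both theorems contain Hardy's inequality up to the value of the constant. They fall short of the Conjecture by the logarithmic factors. We have not optimized the exponent $42$, and our argument cannot bring it down to $0$.

The difficulty is that the negative coefficients may be small on average and yet large on a sparse set, which then dominates their quadratic mean. We therefore take quadratic means on translates of a random Bohr set, where such concentration disappears. This shows that, with few exceptions, $P_j$ can be much larger than the neighbouring negative means only if the positive block has more energy than the negative block. An excess of energy which is spread over the circle is rare, and a concentrated excess is detected by a bounded test function.

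Several ingredients have earlier sources. The recursion in Lemma \ref{test} is of the kind developed by Cohen \cite{coh} and Fournier \cite{fou} and used in \cite{kle}. Regular Bohr sets are due to Bourgain \cite{bou}, and approximation by an empirical measure is Maurey's method \cite{pis}. Mande and Sanyal \cite{ms} observed, for Boolean functions on $\mathbb{F}_2^n$, that a random sample of the spectrum merges frequencies which lie in many additive quadruples. Lemma \ref{four} adapts this idea. Everything we need is proved below.

\section{Main Theorems}

We assume that $\|\mu\|=1$. After reflecting $\mu$, we may write its coefficients as $\Phi(n)=\int e(nx)\,d\mu(x)$. Put $Q_j=0$ for $j<0$, and
\[
R_j=Q_{j-2}+Q_{j-1}+Q_j+Q_{j+1},\qquad a_j=\frac1N\sum_{|n|<4N}|\Phi(n)|.
\]
Fix a smooth function $\psi:\mathbb{R}\to[0,1]$ which is supported in $[\frac12,\frac52]$, equals $1$ on $[1,2]$, and satisfies $\psi(3-s)=\psi(s)$. At the level $j$, define $K(x)=N^{-1}\sum_n\psi(n/N)e(nx)$ and
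\[
u_j(x)=\int K(y-x)\,d\mu(y),\qquad v_j(x)=\int\overline{K(y-x)}\,d\mu(y).
\]
Parseval's identity gives
\begin{equation}\label{pars}
N\|u_j\|_2^2=\frac1N\sum_n\psi(n/N)^2|\Phi(n)|^2,\qquad N\|v_j\|_2^2=\frac1N\sum_n\psi(n/N)^2|\Phi(-n)|^2.
\end{equation}
By Poisson summation, $|K(x)|+N^{-1}|K'(x)|\lesssim(1+N\dt{x})^{-3}$. We begin with the test function.

\begin{lemma}\label{test}
Let $\mathcal J$ be a finite set of levels, any two of which differ by at least $5$. For $j\in\mathcal J$, let $T_j$ be a trigonometric polynomial with spectrum in $[N/2,5N/2]$ such that $\|T_j\|_\infty\le1$ and $N\|T_j\|_2^2\le1$. Then, for $0<\delta\le\frac12$,
\[
\sum_{j\in\mathcal J}\operatorname{Re}\int T_j\,d\mu\le\frac1\delta+4\delta\sum_{j\in\mathcal J}a_j+2\sum_{j\in\mathcal J}2^j\|T_j\|_1R_j.
\]
\end{lemma}

\begin{proof}
If $|G|\le1$ and $|z|\le\frac12$, then $G^*=G+z-4|z|^2G-\bar zG^2$ satisfies $|G^*|\le1$. By the maximum principle, it is enough to check this for $|G|=1$. In that case $G^*/G=1-4|z|^2+2i\operatorname{Im}(z\bar G)$, whose squared modulus is at most $1-4|z|^2+16|z|^4\le1$.

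Start with the function $G=0$. For each $j\in\mathcal J$ in increasing order, replace $G$ by $G^*$ with $z=\delta T_j$. By induction, the spectrum of $G$ lies in $[-N/8,N/8]$ before this step and in $[-3N,3N]$ after it.

The coefficients of $|z|^2G$ are at most $\delta^2/N$ in modulus, so $|\int|z|^2G\,d\mu|\le\delta^2a_j$. The polynomial $\bar zG^2$ has spectrum in $[-3N,-N/4]$ and coefficients at most $\delta\|T_j\|_1$ in modulus, so $|\int\bar zG^2d\mu|\le2\delta N\|T_j\|_1R_j$. Now add the increments of $\operatorname{Re}\int G\,d\mu$, and use $|\int G\,d\mu|\le1$ for the final $G$.
\end{proof}

We call $\mu$ \textit{$k$-atomic} if $\mu=k^{-1}\sum_{i=1}^k\sigma_i\delta_{x_i}$ with $|\sigma_i|=1$. The points $x_i$ need not be distinct, so such a measure has norm at most $1$. For a single atom we have $|u_j|=|v_j|$, and the next lemma is a stable form of this identity.

\begin{lemma}\label{sym}
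If $\mu$ is $k$-atomic, then $\sum_{j\ge0}2^j\int\big||u_j|-|v_j|\big|\,dx\lesssim(\log2k)^2$.
\end{lemma}

\begin{proof}
Put $\Omega(x)=(1+N\dt{x})^{-2}$. The function $\zeta=K/\Omega$ is bounded, and its Lipschitz constant is $O(N)$. Fix $x$, and write $\Omega_i=\Omega(x_i-x)$, $\zeta_i=\zeta(x_i-x)$ and $\Omega_*=\sum_i\Omega_i$. Then
\[
u_j(x)=\frac1k\sum_i\sigma_i\Omega_i\zeta_i,\qquad v_j(x)=\frac1k\sum_i\sigma_i\Omega_i\bar\zeta_i.
\]
These sums have the same modulus if every $\zeta_i$ is replaced by one fixed $\zeta_{i'}$. Averaging the resulting bound over $i'$ with the weights $\Omega_{i'}/\Omega_*$, we get
\[
\big||u_j(x)|-|v_j(x)|\big|\lesssim\frac1k\sum_{i,i'}\min(1,Nd_{ii'})\frac{\Omega_i\Omega_{i'}}{\Omega_*},\qquad d_{ii'}=\dt{x_i-x_{i'}}.
\]
By symmetry, we may keep only the terms with $\dt{x-x_i}\le\dt{x-x_{i'}}$.

Fix $i,i'$ with $d=d_{ii'}>0$, and let $r=r(i,i')$ be the number of indices $b$ with $d_{ib}\le d$. For each such $b$ we have $\dt{x-x_b}\le3\dt{x-x_{i'}}$, and hence $\Omega_*\ge r\Omega_{i'}/9$. So $N$ times the integral of the term $(i,i')$ is $O(\min(1,Nd)/r)$. This term is also at most $\Omega_{i'}$, and it occurs only where $\dt{x-x_{i'}}\ge d/2$. This gives the second bound $O(1/(Nd))$.

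We use the first bound for $Nd\le k$ and the second one for $Nd>k$. The sum over all levels is then $O(\log(2k)/r)$. Finally, $\sum_{i'}1/r(i,i')\le\sum_{b=1}^k1/b$ for every $i$.
\end{proof}

The following fact about graphs will be used twice.

\begin{lemma}\label{graph}
Choose the vertices of a finite graph independently, each with probability at least $q>0$. Suppose that, with probability at least $\frac12$, the chosen vertices span no edge. Then one can delete at most $4/q$ vertices so that at most $18/q^2$ edges remain.
\end{lemma}

\begin{proof}
We may assume that all the probabilities equal $q$. Let $U$ be the set of vertices of degree at least $4/q$, and suppose that $|U|>4/q$. The chosen set stochastically dominates the union of two independent samples of rate $q/2$. With probability at least $(1-e^{-2})^2>\frac12$, the first sample contains a vertex of $U$ and the second contains a neighbour of it. This is a contradiction, so $|U|\le4/q$.

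Suppose that $m\ge1$ edges remain after deleting $U$. The number of these edges spanned by the chosen set has mean $q^2m$ and variance at most $q^2m+m(8/q)q^3=9q^2m$. Chebyshev's inequality gives $\frac12\le9/(q^2m)$.
\end{proof}

Next, we introduce the parameters of the random construction. Let $\ell_0$ be a sufficiently large absolute integer constant. Until the proof of Theorem \ref{thm1}, the implied constants do not depend on $\ell_0$. For $\gamma\in\{1,\frac12,\frac14,\dots\}$, put
\begin{equation}\label{par}
\ell=\ell_0+\log_2\frac1\gamma,\quad k=2^{6\ell},\quad\theta=k^{-1/2},\quad\eps=k^{-2},\quad\beta=\gamma\ell^7,\quad p=\frac1{\beta k}.
\end{equation}
Note that $\theta\le2^{-2\ell}\gamma$, so errors of size $\theta$ are smaller than $\gamma$ by more than any fixed power of $\ell$.

From here to the end of Lemma \ref{gap}, $\mu$ is $k$-atomic. Put $I=\{\pm1,\dots,\pm k\}$, and for $1\le i\le k$ put $x_{-i}=-x_i$ and $\sigma_{-i}=0$. For $A\subseteq I$, define
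\[
\Phi_A(n)=\frac1k\sum_{i\in A}\sigma_ie(nx_i).
\]
For a level $j$, a set $W\subseteq I$ and $\rho>0$, we consider the \textit{Bohr set}
\[
B(W,\rho)=\{h\in\Z:\ |h|\le\rho N,\ \dt{hx_i}\le\rho\text{ for all }i\in W\}.
\]
For a probability measure $\nu$ on $\Z$, we write $\hat\nu(y)=\sum_h\nu(h)e(hy)$.

\begin{lemma}\label{bohr}
Let $0<\rho\le\frac14$. There is a symmetric probability measure $\nu$ on $B(W,\rho)$ such that $\sum_h|\nu(h)-\nu(h-t)|\le\eps^2$ for all $t\in B(W,\eps^3\rho)$. In particular, if $|\hat\nu(y)|\ge\eps$, then $|e(ty)-1|\le\eps$ for all these $t$.
\end{lemma}

\begin{proof}
Divide the range of each of the at most $2k+1$ coordinates $h/N$, $hx_i$ into eight equal parts, and take differences within each box. This gives $|B(W,\rho)|\le8^{2k+1}|B(W,\rho/4)|$.

Put $\eta=\eps^3\rho$, and consider the radii $\rho/4+2b\eta$ for integers $0\le b\le1/(4\eps^3)$. Since $(1+\eps^2/2)^{1/(4\eps^3)}>8^{2k+1}$, two consecutive radii $r-\eta$, $r+\eta$ satisfy $|B(W,r+\eta)|\le(1+\eps^2/2)|B(W,r-\eta)|$. The uniform measure on $B(W,r)$ has the required property, because $B(W,r)+t$ contains $B(W,r-\eta)$. The last assertion follows from $|\hat\nu(y)||e(ty)-1|\le\eps^2$.
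\end{proof}

Let $S_1,S_2,\dots$ be independent random subsets of $I$, each containing every index independently with probability $p$. Put $W_0=\varnothing$ and $W_s=S_1\cup\dots\cup S_s$. The same random sets are used for all levels.

Now fix a level $j$, and put $\rho_s=\eps^{6s+3}$. Let $\nu_s$ and $\nu_s'$ be the measures given by Lemma \ref{bohr} for $(W_s,\rho_s)$ and $(W_s,\eps^3\rho_s)$, chosen by some fixed rule. Each measure in the sequence
\[
\nu_0,\ \nu_0',\ \nu_1,\ \nu_1',\ \dots
\]
changes by at most $\eps^2$ in $\ell^1$-norm when it is translated by a point in the support of a later one.

Let $w$ be the probability measure on $\Z$ given by $w(n)=\psi(-n/N)^2/(ZN)$. The normalizing constant satisfies $1\le Z\le2$. Translation by an integer of size $O(\eps N)$ changes $w$ by $O(\eps)$ in $\ell^1$-norm. For $F:\Z\to\mathbb{C}$ and $q\in\{1,2,4\}$, define the seminorm
\[
[F]_{q,\nu}=\sum_nw(n)\,\|F(n+\cdot)\|_{L^q(\nu)}.
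\]
If $|F|\le1$ and $\tilde\nu$ comes after $\nu$ in the sequence, then
\begin{equation}\label{mono}
[F]_{q,\tilde\nu}\le[F]_{q,\nu}+O(\theta).
\end{equation}
Indeed, replacing $w$ by $w*\nu$ changes the left side by $O(\eps)$. Jensen's inequality then bounds it by $[F]_{q,\nu*\tilde\nu}$, and $\nu*\tilde\nu$ is within $\eps^2$ of $\nu$.

Join $i,i'\in I$ if $|\hat\nu_s(x_i-x_{i'})|\ge\eps$. The components of this graph are called the \textit{classes at time $s$}. If $a$ is a class, then so is $-a$. We record three properties.

\begin{itemize}
\item[(a)] Expanding the square shows that, for all $A\subseteq I$ and $n\in\Z$,
\[
\|\Phi_A(n+\cdot)\|_{L^2(\nu_s)}^2=\sum_a\|\Phi_{A\cap a}(n+\cdot)\|_{L^2(\nu_s)}^2+O(\eps).
\]
\item[(b)] If $i$ and $i'$ lie in one class, then $|e(hx_i)-e(hx_{i'})|\le2k\eps$ for every $h$ in the support of $\nu_s'$ or $\nu_{s+1}$. This follows by applying Lemma \ref{bohr} along a path from $i$ to $i'$.
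\item[(c)] Call $y\in\T$ \textit{negligible} if $|e(hy)-1|\le2k\eps$ on the support of $\nu_{s+1}$. The following points and their negatives are negligible: every $y$ with $|\hat\nu_s'(y)|\ge\eps$, every $x_i$ with $i\in W_{s+1}$, and every $x_i-x_{i'}$ with $i,i'$ in one class at time $s$. If $x_i-x_{i'}$ is a sum of at most five negligible points, then $\hat\nu_{s+1}(x_i-x_{i'})\ge\frac12$. So $i$ and $i'$ lie in one class at time $s+1$.
\end{itemize}
In particular, classes can merge as time passes, but they never split.

\begin{definition}
The \textit{rank} of a class $a$ is $\lfloor\log_2|a|\rfloor$. A class at time $s$ is \textit{stable} if, given $W_s$, the probability that it merges at time $s+1$ with another class of the same rank is at most $\frac12$.
\end{definition}

Stability is determined by $W_s$, and $a$ is stable if and only if $-a$ is stable.

\begin{lemma}\label{four}
Let $\Lambda$ be the set of stable classes of a given rank at time $s$, and let $A$ be contained in their union. Then, for every $n\in\Z$,
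\[
\|\Phi_A(n+\cdot)\|_{L^4(\nu_s')}\lesssim\Big(\sum_{a\in\Lambda}|\Phi_{A\cap a}(n)|^2\Big)^{1/2}+\beta.
\]
\end{lemma}

\begin{proof}
Let the sizes of the classes in $\Lambda$ lie in $[m,2m)$. Put $c_a=\Phi_{A\cap a}(n)$, $b_a=|c_a|+|c_{-a}|$ and $V=\sum_{a\in\Lambda}b_a^2$. Then $b_a\le4m/k$ and $V\le4\sum|c_a|^2$. Choose a point $y_a\in\{x_i:i\in a\}$ for each $a$. By (b), on the support of $\nu_s'$ we have
\[
\Phi_A(n+h)=\sum_{a\in\Lambda}c_ae(hy_a)+O(\theta).
\]
Call $(a_1,a_2,a_3,a_4)\in\Lambda^4$ \textit{additive} if $|\hat\nu_s'(x_{i_1}+x_{i_2}+x_{i_3}+x_{i_4})|\ge\eps$ for some $i_t\in a_t$. Since $\sum|c_a|\le1$, expansion gives
\begin{equation}\label{quad}
\sum_h\nu_s'(h)\Big|\sum_ac_ae(hy_a)\Big|^4\le\eps+\sum_{\text{additive}}b_{a_1}b_{a_2}b_{a_3}b_{a_4}.
\end{equation}

Any three entries of an additive quadruple determine the fourth. Indeed, by (c), two different completions would merge with probability $1$, contrary to stability.

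Call a quadruple \textit{degenerate} if two of its entries are equal or opposite. Suppose, for example, that $a_2=a_1$. For fixed $a_1$, the possible pairs $(a_3,a_4)$ form a partial bijection of $\Lambda$. So these quadruples contribute at most $V^2$ to \eqref{quad}. The other degenerate patterns are handled in the same way.

Let $D$ be the largest number of nondegenerate additive quadruples with a given first entry. Since $b_{a_1}b_{a_2}\le(b_{a_1}^2+b_{a_2}^2)/2$, the nondegenerate quadruples contribute at most $(4m/k)^2DV$.

\vskip 2mm
\noindent\textbf{Claim.} $D\lesssim(pm)^{-2}$.
\vskip 2mm

The classes in $\Lambda$ meet $S_{s+1}$ independently, each with probability at least $q=1-e^{-pm}$. By (c), two classes which both meet $S_{s+1}$ merge. If $pm\ge2$, then $q^2>\frac12$, so $|\Lambda|\le1$ and $D=0$. We may therefore assume that $pm<2$, and then $q\ge pm/3$.

Fix $a\in\Lambda$, and consider the nondegenerate additive quadruples with first entry $a$. Join two classes if they occur together among the last three entries of one of them. Suppose that both ends of an edge meet $S_{s+1}$, and let $a'$ be the remaining entry of the quadruple. By (c), $a$ merges with $-a'$, which is a different class of the same rank. Since $a$ is stable, Lemma \ref{graph} applies. It gives a set $U$ of at most $4/q$ classes such that at most $18/q^2$ edges avoid $U$.

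Among the last three entries of a quadruple, either two lie in $U$ or two lie outside $U$. These two entries and their positions determine the quadruple. So $D\lesssim q^{-2}$, which proves the Claim.

As $pk=1/\beta$, the right side of \eqref{quad} is $O(\eps+V^2+\beta^2V)$. The lemma follows, because $\eps^{1/4}=\theta\le\beta$.
\end{proof}

We now show that a small negative mean forces small quadratic means on typical translates of the Bohr set. Put $s_*=80\ell^2$.

\begin{lemma}\label{flat}
If $R_j\le2\gamma\ell^{-42}$, then $\E[\Phi]_{2,\nu_{s_*}}\lesssim\gamma\ell^{-8}$.
\end{lemma}

\begin{proof}
Put $r=40\ell$, and fix $s\ge0$. For $s\le t\le s+r$, let $Y_t$ be the set of indices whose class is unstable at every time in $[s,t)$. Put $A_t=Y_t\setminus Y_{t+1}$ for $t<s+r$. Then $Y_s=I$, and $A_t$ is the intersection of $Y_t$ with the union of the stable classes at time $t$.

By (a), $[\Phi_{Y_{t+1}}]_{2,\nu_t}\le[\Phi_{Y_t}]_{2,\nu_t}+O(\theta)$. Together with \eqref{mono}, this gives
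\[
[\Phi_{Y_t}]_{2,\nu_t}\le[\Phi]_{2,\nu_s}+O(r\theta).
\]
Let $H_t(n)=(\sum_a|\Phi_{A_t\cap a}(n)|^2)^{1/2}$, where $a$ runs over the classes at time $t$. Replacing $w$ by $w*\nu_t$, and then using Jensen's inequality and (a), we obtain
\[
\sum_nw(n)H_t(n)\le[\Phi_{Y_t}]_{2,\nu_t}+O(\theta).
\]
There are $O(\ell)$ ranks. So Lemma \ref{four} and \eqref{mono} give
\begin{equation}\label{piece}
[\Phi_{A_t}]_{4,\nu_{s+r}}\lesssim\ell\big([\Phi]_{2,\nu_s}+\beta\big).
\end{equation}

Next, we show that $Y_{s+r}$ is usually empty. Fix $i\in I$. Let $M_t$ be the reciprocal of the size of its class at time $t$ if $i\in Y_t$, and let $M_t=0$ otherwise. An unstable class grows by a factor of at least $3/2$ with probability more than $\frac12$. Hence $\E M_{t+1}\le\frac56\E M_t$, and
\[
\Pr(i\in Y_{s+r})\le2k(5/6)^r\le\theta.
\]
Since $|\Phi_{Y_{s+r}}|\le|Y_{s+r}|/k$, summing \eqref{piece} over $t$ yields
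\[
\E[\Phi]_{4,\nu_{s+r}}\lesssim\ell^2\big(\E[\Phi]_{2,\nu_s}+\beta\big).
\]

For every $\tau>0$, H\"older's inequality gives $\|F\|_2\le\|F\|_4^{2/3}\|F\|_1^{1/3}\le\tau\|F\|_4+\tau^{-2}\|F\|_1$. Also, $[\Phi]_{1,\nu_{s+r}}\le2R_j+O(\theta)$. With $\tau=\ell^{-17}$ and $\ell_0$ large, we get
\[
\E[\Phi]_{2,\nu_{s+r}}\le\tfrac12\E[\Phi]_{2,\nu_s}+O(\gamma\ell^{-8}).
\]
Apply this $2\ell$ times, starting from $[\Phi]_{2,\nu_0}\le1$.
\end{proof}

The next step passes from the negative block to the positive one. It is here that we need the same random sets for all levels.

\begin{lemma}\label{gap}
Among the levels with $P_j\ge3\gamma/4$ and $R_j\le2\gamma\ell^{-42}$, all but $O(\ell^3+\gamma^{-1}\ell^{-2})$ satisfy
\[
N\big(\|u_j\|_2^2-\|v_j\|_2^2\big)\ge\gamma^2/10.
\]
\end{lemma}

\begin{proof}
Put $W=W_{s_*}$, $W^+=W_{s_*+1}$ and $\rho=\eps^3\rho_{s_*}$. Then $\rho$ is a power of $2$, and $\log(1/\rho)\lesssim\ell^3$. Call a level \textit{open} if $\rho N\ge4$ and there is an integer $z\in[\rho N/8,\rho N/2]$ such that $\dt{zx_i}\le\rho^2/100$ for all $i\in W^+$.

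Take $g$ levels of the same parity which satisfy $\rho N\ge4$ but are not open. Consider the $2^g$ subset sums of the corresponding integers $\rho N/4$. The difference of two such sums has absolute value in $[\rho N/6,\rho N/3]$ for one of these levels. So, under the map $h\mapsto(hx_i)_{i\in W^+}$, no two sums fall in the same cube of side $\rho^2/100$. Hence $2^g\le\lceil100/\rho^2\rceil^{|W^+|}$.

Since $\E|W^+|\lesssim\ell^2/\beta$, the expected number of levels which are not open is $O(\ell^3+\ell^5/\beta)$. Therefore, all but $O(\ell^3+\gamma^{-1}\ell^{-2})$ levels are open with probability at least $7/8$.

Fix such a level which satisfies the hypotheses, and write $\nu=\nu_{s_*}$. By Lemma \ref{flat} and Markov's inequality, we can fix $W$ so that $[\Phi]_{2,\nu}\lesssim\gamma\ell^{-8}$ and the level is open with conditional probability at least $\frac12$. Whenever it is open, the integer $t=z\lfloor3N/z\rfloor$ satisfies
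\begin{equation}\label{shift}
0\le3N-t\le\rho N/2,\qquad\dt{tx_i}\le\rho/4\quad(i\in W^+).
\end{equation}
Fix the integer $t$ obtained from one such outcome of $S_{s_*+1}$.

Join $i,i'\in I$ if the point $y=x_i-x_{i'}$ satisfies $|\hat\nu(y)|\ge\eps$ and $|e(ty)-1|>2\eps$. We claim that $S_{s_*+1}$ spans no edge whenever the level is open. Indeed, let $t'$ be the integer in \eqref{shift} for that outcome. Then $t-t'\in B(W,\rho)$. If $i,i'\in S_{s_*+1}$ and $|\hat\nu(y)|\ge\eps$, then Lemma \ref{bohr} gives $|e((t-t')y)-1|\le\eps$, while \eqref{shift} gives $|e(t'y)-1|\le\eps$. So $i$ and $i'$ are not joined.

By Lemma \ref{graph}, there is a set $A\subseteq I$ with $|I\setminus A|\le4/p$ which spans at most $18/p^2$ edges. Thus $|\Phi-\Phi_A|\le4\beta$. Moreover, with $y=x_i-x_{i'}$,
\begin{align*}
\|\Phi_A(n+t+\cdot)\|_{L^2(\nu)}^2-\|\Phi_A(n+\cdot)\|_{L^2(\nu)}^2
&=\frac1{k^2}\sum_{i,i'\in A}\sigma_i\bar\sigma_{i'}e(ny)\hat\nu(y)\big(e(ty)-1\big)\\
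&=O(\beta^2+\eps).
\end{align*}
Hence the function $V(n)=\|\Phi(n+\cdot)\|_{L^2(\nu)}$ satisfies
\begin{equation}\label{bdd}
|V(n+t)-V(n)|\lesssim\beta\qquad\text{for every }n\in\Z.
\end{equation}

Write $\langle F\rangle=\sum_nw(n)F(n)$ and $V^+(n)=V(n+t)$. By the symmetry of $\psi$, we have $w(n-3N)=\psi(n/N)^2/(ZN)$. So \eqref{pars}, \eqref{shift} and the approximate translation invariance of $w$ give
\[
\big\langle(V^+)^2-V^2\big\rangle=\frac NZ\big(\|u_j\|_2^2-\|v_j\|_2^2\big)+O(\eps),\qquad\langle V^+\rangle\ge\frac{P_j}{Z}-O(\eps).
\]
Also, $\langle V\rangle=[\Phi]_{2,\nu}\lesssim\gamma\ell^{-8}$. By \eqref{bdd} and the Cauchy--Schwarz inequality,
\begin{align*}
\big\langle(V^+)^2-V^2\big\rangle&=\big\langle(V^+-V)^2\big\rangle+2\big\langle V(V^+-V)\big\rangle\\
&\ge\big(\langle V^+\rangle-\langle V\rangle\big)^2-O\big(\beta\langle V\rangle\big)\ge\tfrac9{64}\gamma^2-O(\gamma^2/\ell).
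\end{align*}
The lemma follows if $\ell_0$ is large enough.
\end{proof}

We return to an arbitrary measure $\mu$ of norm $1$.

\begin{definition}
Let $\gamma$ and $\ell$ be as in \eqref{par}, and put $m=\gamma\ell^{-4}$. A level $j$ is \textit{$\gamma$-peaked} if
\[
N\int_{\{|u_j|>m\}}|u_j|^2\,dx\ge\gamma^2/50.
\]
\end{definition}

\begin{lemma}\label{count}
The number of levels which satisfy $P_j\ge\gamma$ and $R_j\le\gamma\ell^{-42}$, but are not $\gamma$-peaked, is $O(\ell^3+\gamma^{-1}\ell^{-2})$.
\end{lemma}

\begin{proof}
Let $\mathcal J$ be a finite set of such levels. Write $d\mu=\sigma\,d|\mu|$ with $|\sigma|=1$. Choose $x_1,\dots,x_k$ independently with distribution $|\mu|$, and put $\mu'=k^{-1}\sum\sigma(x_i)\delta_{x_i}$. We use primes for the quantities associated with $\mu'$.

For each $n$, we have $\E|\Phi(n)-\Phi'(n)|^2\le1/k$. So, for some choice of the points, at least half of the levels in $\mathcal J$ satisfy
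\[
\frac1N\sum_{|n|<4N}|\Phi(n)-\Phi'(n)|^2\le\frac{16}k.
\]
For these levels, each of $P_j-P_j'$, $R_j-R_j'$, $\|u_j-u_j'\|_\infty$ and $N^{1/2}\|u_j-u_j'\|_2$ is $O(\theta)$. In particular, they satisfy the hypotheses of Lemma \ref{gap} for $\mu'$. We discard the exceptions allowed by that lemma.

Let $j$ be a remaining level. The set $\{|u_j'|>2m\}$ is contained in $\{|u_j|>m\}$. Since $j$ is not $\gamma$-peaked,
\[
N\int_{\{|u_j'|>2m\}}|u_j'|^2\,dx\le\frac{\gamma^2}{25}+O(\theta^2)\le\frac{\gamma^2}{20}.
\]
So Lemma \ref{gap} gives
\[
\frac{\gamma^2}{20}\le N\int_{\{|u_j'|\le2m\}}\big(|u_j'|^2-|v_j'|^2\big)dx\le4mN\int\big||u_j'|-|v_j'|\big|\,dx.
\]
By Lemma \ref{sym}, this holds for at most $O(m\ell^2/\gamma^2)=O(\gamma^{-1}\ell^{-2})$ levels.
\end{proof}

We can now prove the two theorems. The constant $\ell_0$ is fixed from here on.

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{thm1}.}
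Put $\varphi(x)=x(\log(4e/x))^{42}$ for $0<x\le4$, and $\varphi(0)=0$. Let $\Sigma=\sum_j\varphi(Q_j)$, which we may assume to be finite. It is enough to show that $\sum_jP_j\lesssim1+\Sigma$. Each $R_j$ is within a factor $4$ of the largest of its four terms, so $\sum_j\varphi(R_j)\lesssim\Sigma$.

Fix $J$. For each $j\le J$ with $P_j>0$, let $\gamma_j$ be the power of $2$ with $\gamma_j\le P_j<2\gamma_j$, and let $\ell_j$ be the corresponding value of $\ell$. We divide these levels into three types.

The first type consists of the levels with $R_j>\gamma_j\ell_j^{-42}$. If $R_j\ge\gamma_j$, then $P_j\le2R_j$. Otherwise, $\ell_j\lesssim\log(4e/R_j)$. In both cases $P_j\lesssim\varphi(R_j)$, so these levels contribute $O(\Sigma)$ to $\sum P_j$.

The second type consists of the other levels which are not $\gamma_j$-peaked. By Lemma \ref{count}, they contribute at most a constant times
\[
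\sum_{s\ge0}\Big(2^{-s}(\ell_0+s)^3+(\ell_0+s)^{-2}\Big)\lesssim1.
\]

Let $j$ be one of the remaining levels, which form the third type. Choose a measurable set $E\subseteq\{|u_j|>\gamma_j\ell_j^{-4}\}$ with $N\int_E|u_j|^2dx=\gamma_j^2/50$. Put
\[
g=\overline{u_j}\,1_E/\gamma_j,\qquad T_j(y)=N\int g(x)K(y-x)\,dx.
\]
The Fourier coefficients of $T_j$ are $\psi(n/N)\hat g(n)$. Therefore,
\[
N\|T_j\|_2^2\le N\|g\|_2^2=\tfrac1{50},\qquad\|T_j\|_\infty\le\sqrt{2N}\,\|T_j\|_2\le1.
\]
Since $N\|K\|_1\lesssim1$, the choice of $E$ gives $N\|T_j\|_1\lesssim N\|g\|_1\le\ell_j^4$. As $R_j\le\gamma_j$, it follows that $N\|T_j\|_1R_j\lesssim\varphi(R_j)$. Finally,
\[
\int T_j\,d\mu=N\int g\,u_j\,dx=\gamma_j/50.
\]

We apply Lemma \ref{test} to the levels of the third type in each residue class modulo $5$. Adding the contributions of all three types, we obtain
\[
\sum_{j\le J}P_j\lesssim\frac1\delta+\delta\sum_{j\le J}a_j+\Sigma\qquad(0<\delta\le\tfrac12).
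\]
Now $a_j=2^{-j}\big(|\Phi(0)|+\sum_{i\le j+1}2^i(P_i+Q_i)\big)$ and $P_{J+1}\le1$. Hence
\[
\sum_{j\le J}a_j\lesssim1+\sum_{j\le J}P_j+\Sigma.
\]
If $\delta$ is a small enough absolute constant, the term $\sum_{j\le J}P_j$ on the right can be absorbed into the left side. Thus $\sum_{j\le J}P_j\lesssim1+\Sigma$ for every $J$, as required. \hfill$\square$

\vskip 2mm
\noindent\textbf{Proof of Theorem \ref{thm2}.}
Let $\|\mu\|=1$. If $Q_j\ge(j+2)^{-2}$, then $\varphi(Q_j)\lesssim Q_j(\log(j+2))^{42}$. Otherwise, $\varphi(Q_j)\lesssim Q_j^{3/4}\le(j+2)^{-3/2}$. So Theorem \ref{thm1} gives
\[
\sum_{n\ge1}\frac{|\hat\mu(n)|}n\le\sum_jP_j\lesssim1+\sum_jQ_j\big(\log(j+2)\big)^{42}.
\]
For $2^j\le n<2^{j+1}$, we have $2^{-j}\le2/n$ and $\log(j+2)\lesssim\log\log(n+15)$. The theorem follows. \hfill$\square$

\vskip 2mm
Our last statement gives sets of negative frequencies which can be allowed in Hardy's inequality with no correction term. Inequality \eqref{old} gives the same conclusion only under the stronger hypothesis $\sum\eta_j^{1/2}<\infty$.

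\begin{corollary}
Let $\Lambda$ be a set of positive integers, and let $\eta_j$ be its density in $[2^j,2^{j+1})$. Suppose that $\sum_j\eta_j(\log(e/\eta_j))^{42}<\infty$, where the terms with $\eta_j=0$ are omitted. Then there is a constant $C_\Lambda$ such that
\[
\sum_{n\ge1}\frac{|\hat\mu(n)|}n\le C_\Lambda\|\mu\|
\]
for every measure $\mu$ with $\hat\mu(-n)=0$ for all positive integers $n\notin\Lambda$.
\end{corollary}

\begin{proof}
If $\|\mu\|=1$, then $Q_j\le\eta_j$. Since $\varphi(x)\lesssim\varphi(y)$ for $0\le x\le y\le1$, the result follows from Theorem \ref{thm1}.
\end{proof}

\end{document}
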